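\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\gfr}{\mathfrak{g}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\vac}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Infinite monodromy by specialization]{Infinite monodromy of the Hitchin connection by specialization}
\author{Claude}
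\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Laszlo, Pauly and Sorger that in every genus $g\geq 2$ the monodromy of the Hitchin connection on $\SL(2)$-theta functions of level $l\neq 1,2,4,8$ contains an element of infinite order. We specialize to a family of nodal curves, on which two explicit conformal blocks satisfy a hypergeometric equation. The same argument covers the level $8$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a family $\cC\to\cB$ of smooth connected complex projective curves of genus $g\geq 2$ and an integer $l\geq 1$. For $b\in\cB$ write $\mathrm{M}_b$ for the moduli space of semistable $\SL(2)$-bundles on $\cC_b$, and $\cL$ for the ample generator of its Picard group. The spaces $H^0(\mathrm{M}_b,\cL^{\otimes l})$ form a vector bundle $\cZ_l$ on $\cB$, which carries Hitchin's projectively flat connection (\cite{H2}, and \cite{GJ} for $g=2$). We prove the following

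\begin{mainthm}
For every $g\geq 2$ there are a family $\cC\to\cB$ of smooth hyperelliptic curves of genus $g$ and a loop in $\cB$ whose image under the monodromy representation of the Hitchin connection
$$\rho_l:\pi_1(\cB,b)\longrightarrow\PGL(\cZ_{l,b})$$
has infinite order for all $l\neq 1,2,4$.
\end{mainthm}

For $l\neq 1,2,4,8$ the existence of such an element is the main theorem of Laszlo, Pauly and Sorger \cite{LPS}. In Topological Quantum Field Theory, infinite image had been proved by Funar \cite{F} and an element of infinite order had been found by Masbaum \cite{Mas}. Korinman \cite{Ko} gave another proof of infinite image, which includes the case $(g,l)=(2,8)$ left open in \cite{F}; he attributes that case to Eyssidieux and Funar. These results reach the Hitchin connection through the equivalence of Andersen and Ueno \cite{AU}.

The proof in \cite{LPS} avoids this equivalence. It starts from the braid matrices of Tsuchiya and Kanie \cite{TK} and carries their monodromy to genus $g$ by sewing twice. This requires the factorization rules, the flatness of propagation of vacua, the convergence of the sewing series and, as the main step, the projective flatness of the sewing map.

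Our argument appeals to none of these results. If a power of the monodromy along a loop is scalar for the smooth members of a degenerating family, then by continuity it is scalar in the limit. So it is enough to work on the nodal curves themselves, and no conformal block has to be extended to a smooth curve. On rational nodal curves we write down a two-dimensional space of blocks and check directly that they satisfy the Knizhnik--Zamolodchikov (KZ) equation. The trace of its monodromy is then read off from the residues.

We quote two general theorems, which are also the starting point of \cite{LPS}: conformal blocks form a vector bundle on families of stable curves, and the Hitchin and WZW connections agree. The usual proof of the first involves formal sewing series, but we use only its statement, which says nothing about connections. The family of curves is that of \cite{LPS}, with simpler parameters. The figure-eight loop and the use of Galois conjugation come from \cite{Mas}.

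The exceptional levels have a simple meaning here. We label the second node by a representation whose dimension is a unit modulo $l+2$ other than $\pm1$. Such a unit exists exactly when $l\neq 1,2,4$. This choice removes both the case analysis of \cite{Mas,LPS} and the exception $l=8$.

\section{Review of conformal blocks and the WZW connection}

\subsection{The vacuum module}

Put $\kappa=l+2$ and $\gfr=\mathfrak{sl}(2)$. Let $e\in\gfr$ be a highest root vector and $(J_a)$ an orthonormal basis for the form $\tr(XY)$. The Casimir operator $\sum J_a^2$ acts on the irreducible module $V_n$ of dimension $n+1$ by $n(n+2)/2$.

Our local coordinate will be $t^{-1}$. Let $\cH$ be the integrable vacuum module of level $l$ for the central extension of $\gfr((t^{-1}))$. By \cite[Corollary 10.4]{K} and the Poincar\'e--Birkhoff--Witt theorem, $\cH$ is the $\gfr[t]$-module with one generator $\vac$ and defining relations
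\begin{equation}\label{pres}
\gfr\cdot\vac=0,\qquad (e\otimes t)^{l+1}\vac=0 .
\end{equation}
For a $\CC$-algebra $R$ and $p\in R((t^{-1}))$, let $T[p]$ be the Sugawara operator on $R\otimes\cH$ attached to $p\,\partial_t$. It is $R$-linear in $p$, with $T[t^{n+1}]=L_{-n}$, and satisfies
\begin{gather}
[T[p],X\otimes f]=X\otimes p\,\partial_tf,\label{comm}\\
T[t^{n+1}]\vac=\frac1{2\kappa}\sum_a\sum_{r=0}^n(J_a\otimes t^r)(J_a\otimes t^{n-r})\vac\qquad(n\geq0).\label{sug}
\end{gather}

\subsection{The connection}

Let $S=\Spec R$ be a smooth affine variety and $\cC\to S$ a family of irreducible stable curves. Choose a section in the smooth locus and a formal coordinate $t^{-1}$ along it. Let $A\subset R((t^{-1}))$ be the ring of functions on the complement of the section, and put
$$\cV=(R\otimes\cH)\big/(\gfr\otimes A)(R\otimes\cH).$$

\begin{thm}[\cite{TUY}; see also {\cite[Section 2.1]{Fa}}]\label{free}
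The sheaf $\cV$ is locally free of finite rank on $S$.
\end{thm}

Its dual $\cV^\dagger$ is the bundle of conformal blocks. The fibre at $s\in S$ consists of the linear forms on $\cH$ that vanish on $(\gfr\otimes A_s)\cH$.

Let $\partial$ be a vector field on $S$, and suppose that the derivation $\delta=\partial+p\,\partial_t$ of $R((t^{-1}))$ preserves $A$. By \eqref{comm} the operator $D=\partial+T[p]$ on $R\otimes\cH$ satisfies
\begin{equation}\label{D}
[D,X\otimes f]=X\otimes\delta f .
\end{equation}
Hence $D$ acts on $\cV$, and on $\cV^\dagger$ by $D\psi=\partial\circ\psi-\psi\circ D$. This holds over all of $S$. Over the open set $\cB\subset S$ of smooth curves, $D$ is by definition the derivative along $\partial$ for the projectively flat WZW connection \cite{TUY}, up to adding a scalar function.

\begin{thm}[\cite{L}]\label{laszlo}
Over $\cB$ there is an isomorphism $\PP\cZ_l\cong\PP\cV^\dagger$ that takes the Hitchin connection to the WZW connection.
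\end{thm}

The paper \cite{L} assumes $g\geq3$; for $g=2$ see Section \ref{genus2}.

\section{Infinite monodromy for four points on the line}

From now on $l\neq1,2,4$. Then $\kappa\neq3,4,6$, so there are more than two units modulo $\kappa$. We can therefore fix an integer $k$ with
$$2\leq k\leq l,\qquad \gcd(k,\kappa)=1 .$$
Put
$$E=V_1\otimes V_1\otimes V_{k-1}\otimes V_{k-1},\qquad W=E^{\gfr},\qquad \Omega_{ij}=\sum_aJ_a^{(i)}J_a^{(j)},$$
where $X^{(i)}$ denotes the action of $X$ on the $i$-th factor. The space $W$ has dimension $2$ and is preserved by the $\Omega_{ij}$. The $\Omega_{ii}$ are scalars. For the four points
$$(z_1,z_2,z_3,z_4)=(u,-u,1,-1),\qquad u\neq0,\pm1,$$
the KZ equation \cite{KZ} for a $W$-valued function $v(u)$ is
\begin{equation}\label{KZ}
v'=\frac1\kappa\sum_{i<j}\frac{z_i'-z_j'}{z_i-z_j}\,\Omega_{ij}v,
\end{equation}
where the prime denotes $d/du$.

The double cover $w=u+u^{-1}$ is branched over $w=\pm2$. Let $\gamma_\pm$ be the counterclockwise circles $|w\mp2|=2$, based at $w=0$. Each of them exchanges the two sheets, so the figure-eight $\gamma_+\gamma_-^{-1}$ lifts to a loop $\xi$ based at $u=\sqrt{-1}$. The real points of $\xi$ satisfy $u+u^{-1}=\pm4$, so $\xi$ avoids the integers.

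\begin{prop}\label{infinite}
The monodromy of \eqref{KZ} along $\xi$ has infinite order in $\PGL(W)$.
\end{prop}

\begin{proof}
On $W$ we have $\sum_j\Omega_{ij}=0$ for each $i$. Since $\Omega_{11}=\Omega_{22}=3/2$ and $\Omega_{33}=\Omega_{44}$, these four relations give
$$\Omega_{13}=\Omega_{24},\qquad\Omega_{14}=\Omega_{23},\qquad N_2+N_3+N_4=0,$$
where $N_j=(\Omega_{1j}+\frac12)/\kappa$. On the two summands $V_{n\pm1}$ of $V_1\otimes V_n$, the operator $\frac12+\sum J_a\otimes J_a$ acts by $\pm(n+1)/2$. For each $j$ both summands contribute a line to $W$. Thus $N_2$ has eigenvalues $\pm1/\kappa$, and $N_3$ and $N_4$ have eigenvalues $\pm k/2\kappa$.

Adding a scalar function to the matrix of \eqref{KZ} does not change the projective monodromy. Up to such a function, this matrix is
$$\frac{N_2}{u}+\frac{2N_3}{u-1}+\frac{2N_4}{u+1}
=N_3\Big(\frac2{u-1}-\frac1u\Big)+N_4\Big(\frac2{u+1}-\frac1u\Big).$$
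As $w\mp2=(u\mp1)^2/u$, we obtain the pull-back of the hypergeometric system
$$\frac{dv}{dw}=\Big(\frac{N_3}{w-2}+\frac{N_4}{w+2}\Big)v,$$
whose residue at infinity is $N_2$. Let $M_\pm\in\SL(W)$ be its monodromies along $\gamma_\pm$. The eigenvalues of the three residues give
$$\tr M_\pm=2\cos(\pi k/\kappa),\qquad\tr(M_+M_-)=2\cos(2\pi/\kappa).$$
Put $q=\exp(2\pi\sqrt{-1}/\kappa)$ and $M=M_+M_-^{-1}$. Since $M_-+M_-^{-1}=(\tr M_-)\,\mathrm{Id}$,
\begin{equation}\label{trace}
\tr M=\tr M_+\tr M_--\tr(M_+M_-)=2+(q^k+q^{-k})-(q+q^{-1}).
\end{equation}
Let $\sigma$ be the automorphism of $\QQ(q)$ with $\sigma(q^k)=q$. Then $\sigma(q)\neq1,q,q^{-1}$, because $k\not\equiv\pm1\pmod\kappa$. Among the $\kappa$-th roots of unity other than $1$, only $q^{\pm1}$ have maximal real part. Therefore $\sigma(\tr M)>2$.

If $M$ had finite order in $\PGL(W)$, its eigenvalues would be roots of unity, since $\det M=1$. Every conjugate of $\tr M$ would then have absolute value at most $2$, a contradiction.
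\end{proof}

\begin{rem}
Formula \eqref{trace} does not require $k$ to be prime to $\kappa$. For $k=2$ it is the trace used in \cite{Mas} and \cite{LPS}.
\end{rem}

\section{Infinite monodromy in genus $g$}

\subsection{The family of curves}

Let $g\geq2$. Put $a_1=u^2$ and $a_j=(j-1)^2$ for $2\leq j\leq g$, and consider the curves
$$y^2=F(x)=x\,f_1(x)\cdots f_g(x),\qquad f_j=(x-a_j)^2-\tau .$$
Let $S=\Spec R$ be the open subset of the $(u,\tau)$-plane where the polynomials $x,f_1,\dots,f_g$ are pairwise coprime. Thus $R$ is obtained from $\CC[u,\tau]$ by inverting their resultants. Let $\cC\to S$ be the corresponding family of double covers of $\PP^1$, with its section at infinity.

The fibres over $\cB=S\cap\{\tau\neq0\}$ are smooth of genus $g$. The fibres over
$$U=S\cap\{\tau=0\}=\CC\setminus\{0,\pm1,\dots,\pm(g-1)\}$$
are rational with $g$ nodes. The loop $\xi$ lies in $U$.

We take the formal coordinate $t^{-1}$ at infinity with $x=t^2$. Then $A$ is the $R$-subalgebra of $R((t^{-1}))$ generated by $t^2$ and $y=\sqrt{F(t^2)}=t^{2g+1}+\cdots$. For $\tau=0$ we have $y=t\prod_j(t^2-a_j)$. So in that case every $f\in A$ becomes a polynomial in $t$, with
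\begin{equation}\label{nodes}
f(z_1)=f(z_2),\qquad f(z_3)=f(z_4).
\end{equation}

\begin{lem}\label{lift}
There is a polynomial $p\in tR[t]$ such that $\delta=\partial_u+p\,\partial_t$ preserves $A$, and such that $p(z_i)=z_i'$ for $1\leq i\leq4$ when $\tau=0$.
\end{lem}

\begin{proof}
Write $F=f_1G$, so that $G$ is divisible by $x$ and independent of $u$. By the Chinese remainder theorem there is $h\in R[x]$ with
$$h\equiv2u\pmod{f_1},\qquad h\equiv0\pmod G .$$
Put $p=h(t^2)/2t\in tR[t]$, so that $\delta x=h$. Then $\delta f_1=2(x-u^2)(h-2u)$ is divisible by $f_1$, and $\delta G=h\,\partial_xG$ is divisible by $G$. Hence $\delta F=\beta F$ with $\beta\in R[x]$, and $\delta y=\beta y/2\in A$. For $\tau=0$ we have $h(u^2)=2u$ and $h(1)=0$, that is, $p(\pm u)=\pm1$ and $p(\pm1)=0$.
\end{proof}

Let $D=\partial_u+T[p]$ be the associated operator on $\cV^\dagger$. It commutes with multiplication by $\tau$, so it defines a connection along each line $\tau=\mathrm{const}$, including $U$.

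\subsection{Conformal blocks on the nodal curves}

We write $\cO$ for the sheaf of holomorphic functions on $U$. The map below is a special case of the elementary direction of factorization (compare \cite{TUY,B}), and the computation is the classical derivation of the KZ equation.

\begin{prop}\label{blocks}
There is a fibrewise injective morphism $\cO\otimes W\to\cV^\dagger|_U$, $v\mapsto\psi_v$, and a function $c$ on $U$, such that $D\psi_v=\psi_{\tilde v}$ with
\begin{equation}\label{tilde}
\tilde v=v'-\frac1\kappa\sum_{i<j}\frac{z_i'-z_j'}{z_i-z_j}\,\Omega_{ij}v-cv .
\end{equation}
\end{prop}

\begin{proof}
Fix $u\in U$ and let $X\otimes f\in\gfr[t]$ act on $E$ by $\sum_if(z_i)X^{(i)}$. The $z_i$ are distinct, so evaluation $\gfr[t]\to\gfr^4$ is surjective and $E$ is an irreducible $\gfr[t]$-module. For $v\in W$ the vector $(e\otimes t)^{l+1}v$ has weight $2l+2$. It vanishes, because the highest weight of $E$ is $2k\leq2l$. By \eqref{pres} there is a unique $\gfr[t]$-linear map
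$$\Phi_v:\cH\longrightarrow E,\qquad\Phi_v(\vac)=v,$$
and it is surjective if $v\neq0$.

Let $\varepsilon:E\to\CC$ be the product of non-zero invariant pairings on $V_1\otimes V_1$ and on $V_{k-1}\otimes V_{k-1}$. By \eqref{nodes}, $\varepsilon$ vanishes on $(X\otimes f)E$ for all $f\in A$. Hence $\psi_v=\varepsilon\circ\Phi_v$ is a conformal block, and it is non-zero if $v\neq0$. Its value on any vector of $\cH$ is linear in $v$ and polynomial in $u$. This gives the morphism.

Now let $v$ be a local section of $\cO\otimes W$, and consider the $\cO$-linear map
$$\Psi=\partial_u\circ\Phi_v-\Phi_v\circ D:\ \cO\otimes\cH\longrightarrow\cO\otimes E .$$
For $f\in\cO[t]$, Lemma \ref{lift} gives $\frac{d}{du}f(z_i)=(\delta f)(z_i)$. This says that $[\partial_u,X\otimes f]=X\otimes\delta f$ on $\cO\otimes E$, which is the relation \eqref{D} satisfied by $D$ on $\cO\otimes\cH$. Therefore $\Psi$ commutes with $\gfr[t]$. It follows that $\Psi=\Phi_{\tilde v}$, where
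$$\tilde v=\Psi(\vac)=v'-\Phi_v(T[p]\vac),$$
and so $D\psi_v=\varepsilon\circ\Psi=\psi_{\tilde v}$. Finally, by \eqref{sug},
$$\Phi_v(T[t^{n+1}]\vac)=\frac1{2\kappa}\sum_{i,j}\sum_{r=0}^nz_i^rz_j^{n-r}\,\Omega_{ij}v .$$
Summing the geometric progressions and using $p\in tR[t]$, we get
$$\Phi_v(T[p]\vac)=\frac1\kappa\sum_{i<j}\frac{p(z_i)-p(z_j)}{z_i-z_j}\,\Omega_{ij}v+\frac1{2\kappa}\sum_i(\partial_tp)(z_i)\,\Omega_{ii}v .$$
Since $p(z_i)=z_i'$ and the $\Omega_{ii}$ are scalars, this proves \eqref{tilde}.
\end{proof}

\subsection{Proof of the Theorem}

As $\xi$ is compact, there is an $\epsilon>0$, independent of $l$, such that the loop $\xi_\tau=\xi\times\{\tau\}$ lies in $S$ for $|\tau|<\epsilon$. By Theorem \ref{free}, $\cV^\dagger$ has local frames at all points of $S$. In such a frame $D\psi=0$ is a linear differential equation in $u$ whose coefficients are holomorphic in $(u,\tau)$. So its monodromy $P(\tau)$ along $\xi_\tau$ depends continuously on $\tau$ in the whole disc $|\tau|<\epsilon$.

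By Proposition \ref{blocks}, $P(0)$ preserves a copy of $W$ and acts on it by a scalar multiple of the monodromy of \eqref{KZ}. By Proposition \ref{infinite}, no positive power of $P(0)$ is scalar.

For $\tau\neq0$ the class of $P(\tau)$ is the monodromy of the WZW connection along $\xi_\tau$. Suppose that $P(\tau_0)^n$ is scalar for some $n\geq1$ and some $0<|\tau_0|<\epsilon$. The loops $\xi_\tau$ with $\tau\neq0$ are freely homotopic in $\cB$, so by projective flatness $P(\tau)^n$ is scalar for all $0<|\tau|<\epsilon$. Letting $\tau$ tend to $0$ shows that $P(0)^n$ is scalar, a contradiction. By Theorem \ref{laszlo}, $\rho_l(\xi_\tau)$ therefore has infinite order whenever $0<|\tau|<\epsilon$. \qed

\section{The comparison theorem in genus two}\label{genus2}

The case $g=2$ of Theorem \ref{laszlo} is used in \cite{LPS} as well, where it is stated in a footnote without proof. For completeness we deduce it from the following published results. Let $J[2]$ be the group of $2$-torsion line bundles on the curve.

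\begin{enumerate}
\item In genus two $(\mathrm{M}_b,\cL)=(\PP^3,\cO(1))$. The Hitchin connection is defined by the unique projective heat operator $H$ on $\cL^{\otimes l}$ that has Hitchin's symbol and commutes with the theta group of $J[2]$ \cite[Section 1.2]{GJ}.
\item In any genus the WZW connection is induced by a projective heat operator $H'$, defined by the Sugawara construction on the whole moduli stack of $\SL(2)$-bundles \cite[Sections 1.3 and 5]{BF}. The symbol of $H'$ is Hitchin's symbol; this is the local calculation of \cite{L} (see also \cite{BF}), in which the genus plays no role.
\end{enumerate}

Fix a local vector field on the base. Hitchin's symbol is invariant under $\eta\in J[2]$, so $\eta^*H'-H'$ is an operator of order at most one along the fibres. Its symbol is a vector field on the stack, and so defines a function on Higgs bundles which is odd in the Higgs field $\phi$. This function is constant on the general fibre of $\phi\mapsto\det\phi$, which is a Prym variety \cite{H1} preserved by $\phi\mapsto-\phi$. Hence it vanishes.

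Next, $H'-H$ is an operator of order at most one along the fibres, defined on the stable locus. It preserves $H^0(\PP^3,\cO(l))$. These sections generate the $1$-jets of $\cO(l)$, so the operator extends to $\PP^3$. By (1) and the previous paragraph its symbol is a $J[2]$-invariant element of $H^0(\PP^3,T_{\PP^3})=\mathfrak{sl}(4)$. The theta group acts irreducibly on $H^0(\PP^3,\cO(1))$, so this element is zero by Schur's lemma. Thus $H'-H$ is a scalar on each fibre, and the two projective connections agree.

\begin{thebibliography}{TUY}

\bibitem[AU]{AU} J. E. Andersen, K. Ueno, \emph{Construction of the Witten--Reshetikhin--Turaev TQFT from conformal field theory}, Invent. Math. 201 (2015), 519--559.

\bibitem[B]{B} A. Beauville, \emph{Conformal blocks, fusion rules and the Verlinde formula}, Israel Math. Conf. Proc. 9 (1996), 75--96.

\bibitem[BF]{BF} D. Ben-Zvi, E. Frenkel, \emph{Geometric realization of the Segal--Sugawara construction}, London Math. Soc. Lecture Note Ser. 308 (2004), 46--97; arXiv:math/0301206.

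\bibitem[Fa]{Fa} N. Fakhruddin, \emph{Chern classes of conformal blocks}, Contemp. Math. 564 (2012), 145--176; arXiv:0904.2918.

\bibitem[F]{F} L. Funar, \emph{On the TQFT representations of the mapping class groups}, Pacific J. Math. 188 (1999), 251--274.

\bibitem[GJ]{GJ} B. van Geemen, A. J. de Jong, \emph{On Hitchin's connection}, J. Amer. Math. Soc. 11 (1998), 189--228.

\bibitem[H1]{H1} N. Hitchin, \emph{Stable bundles and integrable systems}, Duke Math. J. 54 (1987), 91--114.

\bibitem[H2]{H2} N. Hitchin, \emph{Flat connections and geometric quantization}, Comm. Math. Phys. 131 (1990), 347--380.

\bibitem[K]{K} V. Kac, \emph{Infinite dimensional Lie algebras}, third edition, Cambridge University Press, 1990.

\bibitem[KZ]{KZ} V. Knizhnik, A. Zamolodchikov, \emph{Current algebra and Wess--Zumino model in two dimensions}, Nuclear Phys. B 247 (1984), 83--103.

\bibitem[Ko]{Ko} J. Korinman, \emph{On the (in)finiteness of the image of Reshetikhin--Turaev representations}, arXiv:1412.2671.

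\bibitem[L]{L} Y. Laszlo, \emph{Hitchin's and WZW connections are the same}, J. Differential Geom. 49 (1998), 547--576.

\bibitem[LPS]{LPS} Y. Laszlo, C. Pauly, C. Sorger, \emph{On the monodromy of the Hitchin connection}, J. Geom. Phys. 64 (2013), 64--78; arXiv:1003.4407.

\bibitem[Mas]{Mas} G. Masbaum, \emph{An element of infinite order in TQFT-representations of mapping class groups}, Contemp. Math. 233 (1999), 137--139.

\bibitem[TK]{TK} A. Tsuchiya, Y. Kanie, \emph{Vertex operators in conformal field theory on $\PP^1$ and monodromy representations of braid group}, Adv. Stud. Pure Math. 16 (1988), 297--372.

\bibitem[TUY]{TUY} A. Tsuchiya, K. Ueno, Y. Yamada, \emph{Conformal field theory on universal family of stable curves with gauge symmetries}, Adv. Stud. Pure Math. 19 (1989), 459--566.

\end{thebibliography}

\end{document}
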